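# Phase boundary and mobility of a parallel updating Frenkel-Kontorova cellular automaton without decoupling approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the basic cellular automaton (Model A) of Wang, Kwong, Hui, and Hu for a driven Frenkel-Kontorova chain, with concentration $\rho$ and bias $\alpha$. Its phase transition was previously seen in simulations and in a two-site approximation. We prove that the transition exists for every $0<\alpha<1$ and lies between $\rho=\alpha/2$ and $\rho=\alpha/(1+\alpha)$, within $O((1-\alpha)^3)$ of the upper value. On a ring of $L$ sites, jams disappear in a time $O(\log L)$ below this range and survive for an exponentially long time above it. The long-time current and mobility are obtained in closed form with errors $O((1-\alpha)^3)$ and $O((1-\alpha)^2)$, uniformly in $\rho$. The proofs rest on an exact mapping onto a process of aggregation and chipping of holes.

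## I. Introduction

A driven underdamped Frenkel-Kontorova (FK) chain can separate into domains of immobile and running atoms, much as traffic separates into jams and free flow [1]. Braun and coworkers [2] described this behavior by lattice gases with two atomic states. An immobile atom tries to hop forward with probability $\alpha$ and backward with probability $1-\alpha$, while a running atom moves only forward.

Wang, Kwong, Hui, and Hu [3] introduced parallel updating versions of these models. For the basic one, Model A, their simulations show a transition between a phase in which all atoms run and a jammed phase. Their theory truncates the correlations at two sites and solves the resulting five equations numerically. The truncation has no error bound and does not establish the transition. At $\alpha=1$ and $\rho>1/2$ it leaves the mobility undetermined.

More is known when backward hops are forbidden. One then has a slow-to-start traffic automaton [4] in its cruise-control limit. Its critical density is $\alpha/(1+\alpha)$, its current is $\min\{\rho,\alpha(1-\rho)\}$, and its jams are exponentially long lived above that density [5]. Related forward-only models have been treated rigorously [6–9], and their mean field theory has recently been refined [10]. In the solved cases a compact jam stays compact and no new jam is created. Backward hops remove this property, since they let holes enter a jam from the rear and split it. We know of no earlier rigorous result on the phases of Model A at $\alpha<1$.

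In the present work we prove the transition in Model A, backward hops included. We also show that these hops, although attempted with probability $1-\alpha$, change the phase boundary and the current only at third or higher order in $1-\alpha$.

The method is to observe successive holes at successive times. A shift of this kind underlies the coalescing-walk representation of Ferrari and Rolla [9] for forward-only traffic. Here it gives a variant of the chipping model of Majumdar, Krishnamurthy, and Barma [11]. Levine *et al.* [5] proposed that model as a coarse-grained picture of traffic automata. For Model A we derive an exact microscopic correspondence and bound the effect of the chipping.

Section II defines the model and states the results. Section III contains the proofs, and Sec. IV gives a summary.

## II. Model and results

### A. Model A

Each site is empty (a *hole*) or holds one atom, which is running or immobile. Put $\beta=1-\alpha$. Rules A1–A3 of Ref. [3] are equivalent to the following, applied to all atoms at once.

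*Rule 1*: Each immobile atom is independently *advancing* with probability $\alpha$ and *retreating* with probability $\beta$. Running and advancing atoms try to hop one site to the right, and retreating atoms one site to the left. An attempt on an occupied site fails. If two atoms try the same hole (a *conflict*), a fair coin selects the one that hops.

*Rule 2*: An atom that hops to the right is running afterwards. A running atom whose right neighbor is immobile at the start of the step becomes immobile. All other atoms keep their states.

Except in Result 3, we take $0<\alpha<1$ and start with all atoms immobile. On the infinite lattice the sites are initially occupied independently with probability $\rho\in(0,1)$. The mobility $B_t$ is the fraction of running atoms at time $t$. The current $J_t$ is the mean net number of atoms crossing a bond between times $t$ and $t+1$.

On a ring of $L$ sites with $N$ atoms, $T$ denotes the first time at which all atoms are running. They remain so afterwards.

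Throughout, $C$ denotes an absolute constant, and $K,\kappa$ denote positive constants that may depend on $\alpha$ and $\rho$. Their values may change from line to line.

### B. Phase transition

*Result 1*: Let
$$\rho_+=\frac{\alpha}{1+\alpha},\qquad \rho_-=\max\Big\{\frac\alpha2,\ \rho_+-C\beta^3\Big\}.$$

(a) If $\rho<\rho_-$, then
$$\rho(1-B_{t+1})\le\rho-J_t\le Ke^{-\kappa t}.\tag{1}$$
On a ring with $\lfloor\rho L\rfloor$ atoms placed uniformly at random, $P(T\le K\log L)\to1$ as $L\to\infty$.

(b) If $\rho>\rho_+$, then at all times
$$B_t\le\frac12\Big[1+\frac{\alpha(1-\rho)}{\rho}\Big]<1.\tag{2}$$
On a ring, for every initial arrangement of the atoms,
$$P(T\le t)\le(2t+1)\,P\big(\mathrm{Binomial}(L-N,\alpha)\ge N\big).\tag{3}$$

The binomial probability is exponentially small in $L$ when $N/L\to\rho>\rho_+$, and it is zero when $N>L/2$.

Thus the change of phase occurs at $\rho=\frac12-\frac\beta4-\frac{\beta^2}8+O(\beta^3)$. At fixed $\rho<1/2$, it occurs in the range $\rho/(1-\rho)\le\alpha\le2\rho$. At $\alpha=1/2$ it lies in $1/4\le\rho\le1/3$, which contains the simulation value $0.32$ of Ref. [3].

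### C. Mobility and current

*Result 2*: For all $\alpha,\rho\in(0,1)$, every limit point $(B,J)$ of the time averages of $(B_t,J_t)$ satisfies
$$0\le\min\{\rho,\alpha(1-\rho)\}-J\le C\beta^3,\tag{4}$$
$$\Big|B-\min\Big\{1,\frac{\alpha(1-\rho)}\rho\Big\}\Big|\le C\beta^2.\tag{5}$$

At $\alpha=1$ and $\rho>1/2$, Ref. [3] found that $B$ lies between $(1-\rho)/\rho$ and $1$ and depends on the initial condition. For random initial states this dependence can be found exactly.

*Result 3*: Let $\alpha=1$ and $\rho>1/2$, and let each atom initially be running with probability $p$, independently. Then
$$\lim_{t\to\infty}B_t=\frac{1-\rho}{\rho}+\frac{(1-\rho)(2\rho-1)p^2}{(1-\rho p)\,[1-(1-\rho)p]}.\tag{6}$$

## III. Analytical approach

### A. Proper time and stalled atoms

Number the atoms from left to right, and let $x_n(t)$ be their positions, unwrapped in the case of a ring. Define the *proper time* of atom $n$ by
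$$\sigma_n(t)=t-x_n(t)+n-1.\tag{7}$$
It increases by $0$, $1$, or $2$ when the atom hops right, stays, or hops left. Adjacent atoms have equal proper times.

We drive the automaton by independent Boolean variables $\xi(n,\sigma)$ and $\eta(n,\sigma)$, with means $\alpha$ and $1/2$. An immobile atom $n$ is advancing if $\xi(n,\sigma_n)=1$. When atom $n$ is the left party to a conflict, it wins if $\eta(n,\sigma_n)=1$.

No variable is used twice. Indeed, an atom that is immobile at a time $t\ge1$ has just increased its proper time, and the left party to a conflict either loses or is blocked in the next step. The construction therefore has the law of Model A.

Call a running atom *stalled* if it did not hop in the preceding step. Two facts will be used repeatedly.

*(S1) The right neighbor of a stalled atom is an immobile atom.*

We argue by induction on time, starting from time $0$, when no atom runs. An atom stalled at time $t+1$ either lost a conflict or was blocked by a running atom. In the first case the winner is now its right neighbor and is immobile. In the second case the blocker had an occupied site behind it at time $t$, so it had not just hopped right. It was therefore stalled and had an immobile right neighbor. Hence it stays in place and is immobile at time $t+1$.

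*(S2) An atom that has just hopped right has $\xi(n,\sigma_n)=1$.*

Its proper time has been constant since the start of its current uninterrupted sequence of right hops. At that start it was immobile, because by (S1) a stalled atom cannot hop.

These facts give Eq. (3). At time $T$ no atom is stalled, so all atoms have just hopped right and no two are adjacent. Consequently
$$\sigma_N<\sigma_{N-1}<\dots<\sigma_1\le\sigma_N+L-N-1,\qquad \xi(n,\sigma_n)=1\ \text{ for all }n.$$
Fix a candidate value $s$ of $\sigma_N$. For $\sigma=s,\dots,s+L-N-1$ read one variable $\xi(n,\sigma)$, starting with $n=N$ and lowering $n$ by one after each value $1$. If a sequence of the displayed kind exists, this greedy scan finds $N$ ones. The probability of that is the binomial probability in Eq. (3). For $T\le t$ there are $2t+1$ candidates $s$, and Eq. (3) follows.

On the infinite lattice, let $H_t^\pm$ be the densities of right and left hops between times $t$ and $t+1$, and let $U_t$ be the density of stalled atoms. Then
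$$J_t=H_t^+-H_t^-,\qquad \rho B_{t+1}=H_t^++U_{t+1}.\tag{8}$$
In particular $J_t\le\rho B_{t+1}\le\rho$.

### B. Mapping onto stacks of holes

Condition on a hole at the origin, and number the holes from left to right with this one as hole $0$. Let $z_j(t)$ be the number of the nearest atom to the left of hole $j$, normalized by $z_0(0)=0$. The initial gaps $g_j=z_j(0)-z_{j-1}(0)$ are independent and geometric, with mean
$$r=\rho/(1-\rho).$$
Densities per site equal $1-\rho$ times the corresponding averages for hole $0$. We will also use the *half-line system*, obtained by setting $g_j=0$ for all $j\ge1$. The mapping below applies to both systems.

Let $W_j(t)$ be the possibly empty block of atoms between holes $j$ and $j+1$, together with their states. Its atoms have proper time $t-j-1$. Its update involves only $W_{j-1},W_j,W_{j+1}$ and the random choices of their atoms.

Set $z_j(t)=z_j(0)$ for $t<0$, and define the *level* of hole $j$ at step $s$ by
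$$Z_j(s)=z_j(s+j).\tag{9}$$
A level changes by at most one per step. Also $Z_j(s)\le Z_{j+1}(s)$, because a hole cannot move left when its left neighbor is a hole. The holes at a given level thus have consecutive numbers, and we call them a *stack*.

Holes with $s+j<0$ have not started to move. The highest level they occupy is the *wall*
$$w(s)=z_{-s-1}(0),$$
which is nonincreasing in $s$.

Let $\mathcal G_s$ be generated by all $\xi$ and $\eta$ with proper time less than $s$, and by the gaps $g_j$ with $j\ge-\max(s,0)$. The pair $(z_j(t),W_j(t))$ is $\mathcal G_{t-j}$-measurable. This follows by induction on $t$, since its update uses only the three blocks above and variables of proper time at most $t-j$.

Call level $n$ *armed* at step $s$, and write $b(n,s)=1$, if it contains a hole $j$ whose right neighbor at time $s+j\ge0$ is a retreating atom. Otherwise put $b(n,s)=0$. That neighbor is atom $n+1$, with proper time $s-1$. Hence $b(n,s)$ is $\mathcal G_s$-measurable, and $b(n,s)=1$ requires $\xi(n+1,s-1)=0$.

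Let $\chi(n,s)$ indicate that a hole rises from level $n$ to $n+1$ between steps $s$ and $s+1$. We say that this hole *chips*. The dynamics takes the following form.

*Stack rule*: Only the rightmost hole of a stack can chip. All holes at level $n$ that do not chip move to level $n-a(n,s)$, and
$$\begin{aligned}
a(n,s)&=\xi(n,s)\,[1-\chi(n-1,s)]\,\mathbf 1\{n>w(s)\},\\
\chi(n,s)&=b(n,s)\,[1-a(n,s)\eta(n,s)].
\end{aligned}\tag{10}$$

To prove this, consider a hole $j$ at level $n$ and put $t=s+j$. Call it *approached* if $t\ge0$ and its left neighbor at time $t$ is running or advancing.

1. If hole $j$ has a retreating right neighbor at time $t$, that atom does not hop right. Then $Z_{j+1}(s)=z_{j+1}(t+1)>n$, so $j$ is the rightmost hole of the stack.

2. Suppose $j$ and $j+1$ both belong to the stack. By step 1 there is no conflict at $j$. If $j$ is approached, atom $n$ crosses it and is the running left neighbor of $j+1$ at time $t+1$. If $j$ is not approached, the two holes are adjacent at time $t+1$. So either all holes of the stack are approached or none is.

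3. Let $j$ be the leftmost hole of the stack. If $n\le w(s)$, it has not started. Otherwise $t\ge0$, and its left neighbor is a hole exactly when $Z_{j-1}(s+1)=n$, that is, when $\chi(n-1,s)=1$. In the remaining case its left neighbor is atom $n$, with proper time $s$. This atom has not just hopped right, since $Z_{j-1}(s)<n$. It is not stalled, by (S1). It is therefore immobile and uses $\xi(n,s)$.

Thus the stack is approached exactly when $a(n,s)=1$. The formula for $\chi$ is then the conflict rule, and the stack rule is proved.

Arming is rare at strong bias. Suppose $b(n,s+1)=1$, with hole $j$ as in the definition, so that $\xi(n+1,s)=0$. Hole $j$ did not come from level $n+1$. It stayed at $n$ or chipped from $n-1$, and in both cases $a(n,s)=0$. Moreover $Z_{j+1}(s)=z_{j+1}(s+1+j)>n$, while all holes up to $j$ end at levels at most $n$. Hence $\chi(n,s)=0$, and Eq. (10) gives $b(n,s)=0$. We have shown that
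$$b(n,s+1)\le[1-\xi(n+1,s)]\,[1-a(n,s)]\,[1-b(n,s)].\tag{11}$$

For $n>w(s)$, Eqs. (10) and (11) show that $b(n,s+2)=1$ requires $\xi(n+1,s+1)=0$, together with $\xi(n,s+1)=0$ or $\chi(n-1,s+1)=1$. The last event requires $\xi(n,s)=0$. Therefore, for any $\mathcal G_s$-measurable level $n>w(s)$,
$$P\big(b(n,s+2)=1\mid\mathcal G_s\big)\le2\beta^2.\tag{12}$$

We now follow hole $0$ for $s\ge0$. Write
$$X=Z_0,\qquad D=X-w\ge0,\qquad \Gamma=Z_1-Z_0,\qquad e(s)=b(X(s)-1,s),$$
and let $c(s)$ indicate that hole $0$ chips at step $s$. When $D(s)>0$, the stack rule gives
$$X(s)-X(s+1)\ge\xi(X(s),s)\,[1-e(s)]-2c(s).\tag{13}$$
The hole is therefore delayed in two ways: by its own chips, and by the *drag* of chips arriving from below. In the full system, invariance under shifts of the hole numbers gives
$$J_t=(1-\rho)\,E[X(t)-X(t+1)],\qquad \rho-J_t=(1-\rho)\,E\,\Gamma(t).\tag{14}$$

Hole $0$ can move left only if $\xi(X(s),s)=1$, so
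$$J_t\le H_t^+\le\alpha(1-\rho).$$
This and Eq. (8) give the left inequality in Eq. (4). By (S1), $U_{t+1}\le\rho(1-B_{t+1})$. Substituting both bounds in Eq. (8) gives Eq. (2) and completes Result 1(b).

### C. Bounds on the drag

In the half-line system all holes $j\ge0$ lie in one stack at step $0$. This stack has no rightmost hole, so it never loses a member and $c\equiv0$. For this system we claim that
$$E[e(s+1)\mid\mathcal G_s]\le\beta\,[1-e(s)]\qquad\text{if }D(s)\ge2.\tag{15}$$

Suppress the argument $s$. By Eq. (11), $e(s+1)=1$ requires one of the following:

- $a(X)=\xi(X)=a(X-1)=b(X-1)=0$;
- $a(X)=1$ and $\xi(X-1)=b(X-2)=0$.

If $e(s)=1$, the first alternative is excluded. So is the second, since $\xi(X-1)=0$ would give $\chi(X-1)=1$ and $a(X)=0$. Now let $e(s)=0$. If $b(X-2)=1$, only the first alternative is possible, and it needs $\xi(X)=0$. If $b(X-2)=0$, both need $\xi(X-1)=0$. This proves Eq. (15).

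The second bound holds in both systems. For $\beta\le1/4$, with sums over $s_0\le s<s_0+S$ and $E_0=E[\,\cdot\mid\mathcal G_{s_0}]$, we claim that
$$E_0\sum e(s)\le C\beta^3S+C\,E_0\sum c(s)+K\Big(1+E_0\sum\mathbf 1\{D(s)\le K\}\Big).\tag{16}$$
The factor $\beta$ gained over Eq. (12) arises because the next stack below $X$ is seldom close.

Let $Y(s)$ be the highest occupied level below $X(s)$, and put $d=X-Y\ge1$. Define
$$\psi(k)=\sum_{i=0}^{k-1}u_i,\qquad u_i=\min\{i,\ \max(0,\,5-\beta(i-5))\}.$$
The function $\psi$ is nondecreasing, has increments at most $5$, and is constant from $\ell=\lceil5+5/\beta\rceil$ on. In particular $0\le\psi\le C/\beta$. Its second difference $u_k-u_{k-1}$ is $1$ for $1\le k\le5$ and at least $-\beta$ for $k>5$.

Let $\Delta\psi=\psi(d(s+1))-\psi(d(s))$. If hole $0$ does not chip, the holes to its left in its stack move with it. Then $d(s+1)$ is at least the new distance from hole $0$ to the rightmost hole of the old stack at $Y$. In particular $d(s+1)\ge d(s)-2$. There are three cases.

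1. If $d\ge\ell+2$, then $\Delta\psi\ge-(C/\beta)c(s)$.

2. Suppose $d\le\ell+1$, $Y>w$, and none of $X,X-1,Y,Y-1$ is armed. Then $d(s+1)\ge d-\xi(X,s)+\xi(Y,s)$. The conditional mean of $\Delta\psi$ is at least $\alpha\beta\,\mathbf 1\{d\le5\}-\beta^2$.

3. If $d\le\ell+1$ and one of these four levels is armed, then $\Delta\psi\ge-10-(C/\beta)c(s)$.

To bound the probability of case 3, assume $D(s-2)>\ell+8$. Let $Y_1>\dots>Y_5$ be the five highest occupied levels below $X$ at step $s-2$. Holes at $Y_5$ cannot meet hole $0$ within two steps. The rightmost hole at $Y(s)$ therefore came from one of $X(s-2),Y_1,\dots,Y_5$, and in case 3 from one within distance $\ell+5$ of $X(s-2)$. The armed level thus belongs to a $\mathcal G_{s-2}$-measurable set of at most $36$ levels above the wall. By Eq. (12), case 3 has conditional probability at most $72\beta^2$. Hence
$$E[\Delta\psi\mid\mathcal G_{s-2}]\ge E\Big[\alpha\beta\,\mathbf 1\{d(s)\le5\}-C\beta^2-\frac C\beta c(s)\,\Big|\,\mathcal G_{s-2}\Big].\tag{17}$$

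Next, $e(s)=1$ implies $d(s)=1$. If hole $0$ did not chip in the two preceding steps, then $d(s-2)\le5$, and $X(s)-1$ is one of the three levels just below $X(s-2)$. Under the same assumption on $D(s-2)$, Eq. (12) gives
$$E[e(s)\mid\mathcal G_{s-2}]\le6\beta^2\,\mathbf 1\{d(s-2)\le5\}+E[c(s-1)+c(s-2)\mid\mathcal G_{s-2}].\tag{18}$$

Sum Eq. (17) over $s$. The increments of the bounded function $\psi$ telescope, which bounds the expected number of steps with $d\le5$. Inserting this in the sum of Eq. (18) gives Eq. (16). The first two steps and the steps near the wall each contribute a bounded amount, accounted for by the last term of Eq. (16).

### D. The running phase

Let $\rho<\rho_-$, and consider first the half-line system. The wall descends by independent geometric amounts of mean $r$. By Eq. (13), the conditional drift of $D$ is at most $r-\alpha+\alpha e(s)$ when $D>0$.

Since $D$ decreases by at most one per step, $D(s_0)>K+S$ keeps $D$ above $K$ for $S$ steps. Summing Eq. (15), or using Eq. (16), then gives
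$$E_0\sum e(s)\le\delta S+K.$$
Here one may take $\delta=\beta/(1+\beta)$, or $\delta=C\beta^3$ when $\beta\le1/4$.

For one of these choices $r<\alpha(1-\delta)$. For the first, this inequality is equivalent to $\rho<\alpha/2$. For the second, it follows from $\rho<\rho_+-C\beta^3$, because $dr/d\rho\ge1$. We take $C\ge32$, so that the latter condition is empty when $\beta>1/4$.

We can therefore fix integers $S$ and $K_1$ such that
$$E[D(s+S)-D(s)\mid\mathcal G_s]\le-1\qquad\text{if }D(s)>K_1.$$
We apply the standard exponential drift argument [12]. The increment is bounded in absolute value by $S$ plus a sum of $S$ fresh geometric variables. For small $\theta>0$, the conditional mean of $e^{\theta D}$ therefore contracts by a fixed factor over $S$ steps when $D>K_1$. It stays bounded when $D\le K_1$. Thus $\sup_sEe^{\theta D(s)}<\infty$.

From $D\le K_1$, the value $D=0$ is reached within $K_1+1$ steps with probability bounded below. It suffices that the wall stays fixed and that $\xi=1$ at all levels from the wall to $X$ during these steps. By Eq. (11) there is then no drag after the first step, and the stack descends to the wall.

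Divide time into rounds of $S$ steps when $D>K_1$, and of $K_1+1$ steps otherwise. Consider $e^{\theta D}+A$, set to zero once $D$ has vanished. For large $A$, its conditional mean contracts by a fixed factor in either kind of round. Consequently, uniformly in $m\ge0$,
$$P\big(D(s)>0\text{ for all }m\le s\le m+t\big)\le Ke^{-\kappa t}.\tag{19}$$

If $D(s)=0$ for some $s\ge m$, hole $-m$ belongs to the infinite stack from then on. Hence
$$Q=Z_{-m+1}(m+t)-Z_{-m}(m+t)=z_{-m+1}(t+1)-z_{-m}(t)$$
vanishes outside the event in Eq. (19). Also $0\le Q\le g_{-m+1}+2t+1$, so the Cauchy–Schwarz inequality gives $EQ\le Ke^{-\kappa t}$.

Take $m=t+2$. Influence travels at most one block per time step, so $Q$ does not depend on the gaps $g_j$ with $j\ge1$. It therefore has the law of $\Gamma(t)$ in the full system. Equations (8) and (14) now give Eq. (1).

For $4t<L$, the state of a site at time $t$ has the same law on the infinite lattice and on a ring with independent initial occupations. Conditioning on $N=\lfloor\rho L\rfloor$ multiplies probabilities by at most $K\sqrt L$. A union bound over sites gives $P(T>t)\le KL^{3/2}e^{-\kappa t}$. This completes Result 1(a).

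### E. Mobility and current

By enlarging $C$ we may assume $\beta\le1/4$. By Result 1(a) we may also assume $\rho\ge\alpha/2\ge3/8$. We work in the full system.

By shift invariance, $D(s)$ has the law of $Z_s(0)-Z_{-1}(0)$, which is nondecreasing in $s$. The event $\sup_jZ_j(s)<\infty$ does not depend on $s$, because levels change by at most one per step. It is therefore invariant under shifts of the hole numbers. The blocks can be generated from independent, identically distributed data attached to the holes, so this event has probability $0$ or $1$.

If the probability is $1$, then $D(s)/s\to0$ in probability. It also converges in mean, since it is bounded in $L^2$. As $ED(s)=EX(s)+r(s+1)$, Eq. (14) gives $J=\rho$, and Eq. (8) gives $B=1$. Since $J\le\alpha(1-\rho)$, Eqs. (4) and (5) hold with zero error.

If the probability is $0$, then $P(D(s)\le k)\to0$ for every $k$. Bounded contributions from steps near the wall then drop out of the averages
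$$\langle f\rangle=\limsup_{\tau\to\infty}\frac1\tau\sum_{s<\tau}Ef(s).$$
It remains to estimate the chip rate in this case.

We first bound how often hole $0$ is the rightmost hole of its stack, which means $\Gamma\ge1$. Equation (14) gives $E\Gamma\le1+r$. Put $m=\lceil1/\beta\rceil$ and $\varphi(k)=\sum_{i=0}^{k-1}\min(i,m)$.

If $D>0$ and none of $Z_0,Z_0-1,Z_1,Z_1-1$ is armed, the conditional drift of $\varphi(\Gamma)$ is $\alpha\beta\,\mathbf 1\{1\le\Gamma\le m\}$. In all cases its increment is at least $-2\min(\Gamma,m)$, and $\Gamma(s)\le\Gamma(s-2)+4$. When $D(s-2)>3$, Eq. (12) bounds the probability that one of the four levels is armed, given $\mathcal G_{s-2}$, by $24\beta^2$. Since $E\varphi(\Gamma)\le m(1+r)$ is bounded, summing the increments gives
$$\alpha\beta\,\langle\mathbf 1\{1\le\Gamma\le m\}\rangle\le C\beta^2(1+r).$$
Markov's inequality gives $P(\Gamma>m)\le\beta(1+r)$. Thus
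$$\langle\mathbf 1\{\Gamma\ge1\}\rangle\le C\beta(1+r).\tag{20}$$

Suppose $c(s)=1$, with $X(s)=n$. Then $Z_1(s-1)=z_1(s)>n$. Also $\xi(n+1,s-1)=0$, so $X(s-1)\in\{n-1,n\}$ and $\Gamma(s-1)\ge1$. There are two possibilities.

- If $\Gamma(s-2)\ge1$, apply Eq. (12) to the five possible values of $n$. The conditional probability of the chip is at most $10\beta^2$.
- If $\Gamma(s-2)=0$, hole $1$ chipped at step $s-2$. Given $\mathcal G_{s-1}$, the required zero of $\xi$ has probability at most $2\beta$.

Holes $0$ and $1$ have the same average chip rate, so
$$\langle c\rangle\le10\beta^2\langle\mathbf 1\{\Gamma\ge1\}\rangle+2\beta\langle c\rangle.$$
Using Eq. (20), and then Eq. (16), we obtain
$$\langle c\rangle\le C\beta^3(1+r),\qquad\langle e\rangle\le C\beta^3(1+r).\tag{21}$$
Because $(1-\rho)(1+r)=1$, Eqs. (13) and (14) give $J\ge\alpha(1-\rho)-C\beta^3$. This proves Eq. (4).

For the mobility we must also count stalled atoms. They occur in chains, with one member at each successive time. A chain starts when a running atom $n$ loses a conflict at some hole $j$, which then chips, say at step $s$. Every later member was, one time step earlier, running directly behind the previous member. By (S1) it had then just hopped right. All members lie in the block $W_{j-1}$.

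By (S2), and since adjacent atoms have equal proper times, the chain has more than $i$ members only if
$$\xi(n-1,s+1)=\dots=\xi(n-i,s+i)=1.$$
These variables are independent of $\mathcal G_{s+1}$, which determines the chip. Each chip therefore produces at most $\sum_{i\ge0}\alpha^i=1/\beta$ members on average, and
$$\sum_{t\le\tau}U_t\le\frac1\beta\sum_{t<\tau}H_t^-.$$
Since $H_t^-=(1-\rho)Ec(t)$, Eqs. (8) and (21) give $0\le\rho B-J\le C\beta^2$. Together with Eq. (4) and $\rho\ge3/8$, this proves Eq. (5).

### F. The case $\alpha=1$

Write $1$ for an atom, $0$ for a hole, and $R,I$ for running and immobile atoms. At $\alpha=1$ the occupations follow rule 184. Under that rule, pairs $11$ move left and pairs $00$ move right at unit speed, and they annihilate on meeting [13]. Hence a pair $11$ initially at $(x,x+1)$ survives forever exactly when every interval $[y,x]$ initially contains at least as many atoms as holes. For $\rho>1/2$ the density of $00$ tends to zero, so the density of $10$ tends to $1-\rho$.

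By Rule 2, $\rho B_{t+1}$ is the density of $10$ plus the density of $RR$ at time $t$. A pair $RR$ can only come from a pair $RR$ one site to its right in the preceding step.

If the pair ends a string $IR^k$ with $k\ge2$, the value of $k$ falls by one in each step until the pair is destroyed. If it ends a string $0R^k$, it keeps this form for as long as it survives as a pair $11$, because atoms arriving from the left are running.

The string $0R^k$ has initial density $(1-\rho)(\rho p)^k$. Its last pair survives if a random walk started at $k-2$, with upward probability $\rho$, never reaches $-1$. This has probability $1-r^{-(k-1)}$. Therefore
$$\rho\lim_{t\to\infty}B_t=(1-\rho)\Big[1+\sum_{k\ge2}(\rho p)^k\big(1-r^{-(k-1)}\big)\Big].$$
Summing the two geometric series gives Eq. (6).

## IV. Summary

We have proved that Model A has a running phase and a jammed phase for every $0<\alpha<1$. On a ring, the time needed to reach the running state is at most logarithmic in the size in the first phase and at least exponential in the second. The phase boundary and the current are determined through second order in $1-\alpha$, and the mobility through first order, uniformly in the concentration. At $\alpha=1$ the dependence of the mobility on the initial running fraction is given exactly. No decoupling of correlations is used.

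The results for $\alpha<1$ assume an immobile start, and the constant $C$ has not been optimized. We have not shown that the interval $[\rho_-,\rho_+]$ contains a single threshold, or decided whether such a threshold equals $\alpha/(1+\alpha)$. Models B and C of Ref. [3] are not treated here.
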